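\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\cost}{\mathrm{c}_h}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\weakstarto}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\fluxto}{\stackrel{\mathrm f}{\rightharpoonup}}
\newcommand{\flatto}{\stackrel{\flat}{\rightharpoonup}}
\newcommand{\chains}[1]{\mathbf{F}_{#1}(\Omega)}
\newcommand{\normal}{\overline{\mathbf{F}}_{1}(\Omega)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Flow rounding and the weak-$\ast$ relaxation of the $h$-mass}
\author{Claude}
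\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Marchese and Wirth that the generalized branched transport cost of a normal $1$-current equals its $h$-mass.
Starting from a polyhedral recovery sequence for the $h$-mass, we round its multiplicities twice, using the integrality of flows in finite graphs.
A fine rounding bounds the mass of the boundaries, and a coarse rounding bounds the mass of the chains.
All constructions are performed on polyhedral chains, and no structure theory of currents is needed.
\end{abstract}

\section{Introduction}

In branched transport, moving an amount $m$ of material costs $h(m)$ per unit length, where $h$ is subadditive.
This defines the cost of a finite network, and there are two customary ways to extend it to general ones.
The transport literature \cite{Xi03,BrWi18} takes limits of networks and of their boundaries in the weak-$\ast$ sense.
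The theory of flat chains \cite{Fl66,Wh99b,CDMS17} takes limits in the flat norm and arrives at the $h$-mass.
Marchese and Wirth \cite[Thm.\,5]{MaWi19} showed that the two extensions agree, a fact on which \cite[Prop.\,2.32]{BrWi18} had relied.

Their proof is the only one we know of.
It combines Smirnov's decomposition theorem \cite{Sm93}, White's rectifiability theorem \cite{Wh99}, the strong approximation theorem of Chambolle, Ferrari, and Merlet \cite{ChFeMe21}, and an integral representation of the $h$-mass \cite{BrWi18}.
The proof in this note uses none of these results.
They are all replaced by the classical fact that a flow in a finite graph is an average of integer flows, which we apply once in each of Lemmas~\ref{lem:boundary} and~\ref{lem:mass}.
We first fix the setting, which is that of \cite{MaWi19}.

Let $\Omega\subset\R^d$ be the closure of a bounded connected open set.
We write $\weakstarto$ for weak-$\ast$ convergence of measures on $\Omega$, $\langle\cdot,\cdot\rangle$ for their pairing with continuous functions or vector fields, $\restr$ for restriction, and $\hd^m$ for the Hausdorff measure.
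The length of a segment $e$ is $|e|$.

\begin{definition}[Polyhedral chains and their cost]
\begin{enumerate}
\item
A \emph{polyhedral $m$-chain} is a finite real linear combination $P=\sum_ip_ie_i$ of oriented $m$-simplices $e_i\subset\Omega$, with the usual identifications and the usual boundary $\partial P$.
It is a \emph{cycle} if $\partial P=0$.
Unless stated otherwise, the $e_i$ do not overlap and are oriented so that $p_i>0$.
We set $\|P\|=\sum_ip_i\hd^m(e_i)$.
\item
A polyhedral $0$-chain is regarded as an atomic measure, and a polyhedral $1$-chain as the vector measure $\sum_ip_i\vec e_i\hd^1\restr e_i$, where $\vec e_i$ is the unit tangent.
Then $\|\cdot\|$ is the total variation and $\partial=-\mathrm{div}$.
\item
A \emph{transportation cost} is a function $h:[0,\infty)\to[0,\infty)$ that vanishes at $0$ and is nondecreasing, subadditive, and lower semi-continuous.
The \emph{cost} of a polyhedral $1$-chain is $\cost(P)=\sum_ih(p_i)|e_i|$.
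\end{enumerate}
\end{definition}

\begin{definition}[The two relaxations]
All approximating chains $P_n$ in this definition are polyhedral.
\begin{enumerate}
\item
A \emph{mass flux} is an $\R^d$-valued Radon measure $\rho$ on $\Omega$ for which $\partial\rho=-\mathrm{div}\,\rho$ is a Radon measure.
We write $P_n\fluxto\rho$ if $P_n\weakstarto\rho$ and $\partial P_n\weakstarto\partial\rho$.
The \emph{generalized branched transport cost} is
\[
\J_h(\rho)=\inf\Big\{\liminf_{n\to\infty}\cost(P_n)\ \Big|\ P_n\fluxto\rho\Big\}.
\]
\item
The \emph{flat norm} of a polyhedral $m$-chain is $\F(P)=\inf_S(\|P-\partial S\|+\|S\|)$, where $S$ ranges over polyhedral $(m+1)$-chains.
Completion yields the space $\chains m$ of \emph{flat chains}, to which $\partial$ extends continuously.
Convergence in this space is written $\flatto$.
\item
The \emph{mass} of a flat chain $T$ and, for $m=1$, its \emph{$h$-mass} are
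\[
\M(T)=\inf\Big\{\liminf_{n\to\infty}\|P_n\|\ \Big|\ P_n\flatto T\Big\},
\qquad
\M_h(T)=\inf\Big\{\liminf_{n\to\infty}\cost(P_n)\ \Big|\ P_n\flatto T\Big\}.
\]
Both infima are attained, by a diagonal argument.
We let $\normal$ consist of those $T\in\chains1$ with $\M(T)+\M(\partial T)<\infty$.
\end{enumerate}
\end{definition}

\begin{remark}[Chains as fluxes]
\begin{enumerate}
\item
For a smooth vector field $\varphi$, Stokes' theorem gives $|\langle P,\varphi\rangle|\leq C_\varphi\F(P)$, so the pairing extends to $\chains1$.
If $\M(T)<\infty$, it is represented by a measure $\iota_1(T)$.
As smooth fields are dense among continuous ones, polyhedral chains satisfy
\begin{equation}\label{eq:flatToWeak}
P_n\flatto T\ \text{ and }\ \sup_n\|P_n\|<\infty\quad\Longrightarrow\quad P_n\weakstarto\iota_1(T).
\end{equation}
\item
The theorem below is formulated in \cite{MaWi19} under the standard identification of $\normal$ with the mass fluxes, recalled there in Remark~3.
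The part of it that we use is that, for $T\in\normal$ and polyhedral $P_n$,
\begin{equation}\label{eq:weakToFlat}
P_n\fluxto\iota_1(T)\quad\Longrightarrow\quad P_n\flatto T.
\end{equation}
For Lipschitz domains, for example, this is the Federer--Fleming compactness theorem \cite[4.2.17, 4.2.23]{Fe69}.
Like \cite{MaWi19}, we take it as part of the setting; Remark~\ref{rem:domain} shows that it cannot be omitted.
\end{enumerate}
\end{remark}

\begin{theorem}[Equality of the two relaxations]\label{thm:main}
For every transportation cost $h$ and every $T\in\normal$ we have $\M_h(T)=\J_h(\iota_1(T))$.
\end{theorem}

The inequality $\M_h(T)\leq\J_h(\iota_1(T))$ is immediate from \eqref{eq:weakToFlat}, which is not used again.
The substance of the theorem is the opposite inequality, and we prove it for every $\Omega$.
The difficulty is that a flatly convergent sequence may have unbounded boundary mass and unbounded mass.
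The next two lemmas remove these obstacles one after the other.

\begin{lemma}[Bounding the boundary mass]\label{lem:boundary}
Let $T\in\chains1$ satisfy $\M_h(T)+\M(\partial T)<\infty$.
Then there are polyhedral chains $X_n\flatto T$ with $\cost(X_n)\to\M_h(T)$ and $\|\partial X_n\|\to\M(\partial T)$.
\end{lemma}

\begin{lemma}[Bounding the mass]\label{lem:mass}
Let $h\not\equiv0$, let $T\in\chains1$ satisfy $\M(T)<\infty$, and let $P_n\flatto T$ be polyhedral with $\sup_n\cost(P_n)<\infty$.
Then for every $\varepsilon>0$ there are polyhedral chains $X_n$ with
\[
X_n\weakstarto\iota_1(T),\qquad\partial X_n=\partial P_n,\qquad\cost(X_n)\leq\cost(P_n)+\varepsilon.
\]
\end{lemma}

The lemmas are proved in Section~\ref{sec:lemmas} and combined in Section~\ref{sec:main}.
The easy cases that open their proofs, in which $h(m)/m$ is bounded above or away from zero, are handled as in \cite[Sec.\,3]{MaWi19}.
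Unbiased rounding of flows is a standard tool in combinatorial optimization, see Raghavan and Thompson \cite{RaTh87} and Kang and Payor \cite{KaPa15}.
We also use two familiar averaging devices: a pigeonhole choice of level in the manner of De Giorgi, and a translated grid as in the deformation theorem \cite{Wh99b}.
What we contribute is the observation that these tools suffice for Theorem~\ref{thm:main}.

\section{Proof of the two lemmas}\label{sec:lemmas}

Put $g(s)=h(s)/s$ for $s>0$.
Monotonicity and subadditivity give $h(a)\leq\lceil a/b\rceil h(b)$ for $a,b>0$.
Hence, for all $s>0$,
\begin{equation}\label{eq:g}
h(p)\leq g(s)\,p\quad\text{if }p\in\{0,s,2s,\dots\},
\qquad\qquad
g(s)\min\{p,s\}\leq2h(p)\quad\text{if }p\geq0.
\end{equation}
The same two properties show that $\cost(\sum_iz_ie_i)\leq\sum_ih(|z_i|)|e_i|$ for real $z_i$, even if the segments $e_i$ overlap.
We use this without further mention.

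We begin with the rounding theorem and include its short proof (compare \cite[Sec.\,3]{KaPa15}).
The expectation $\E$ always refers to finitely many outcomes.

\begin{theorem}[Unbiased rounding of flows]\label{thm:rounding}
Let $k>0$ and $Z=\sum_iz_ie_i$, where $z_i\geq0$ and the segments $e_i$ may overlap or repeat.
There is a random chain $Z'=\sum_iz_i'e_i$ with
\[
z_i'\in\{0,k,2k,\dots\},\qquad|z_i'-z_i|<k,\qquad\E z_i'=z_i,\qquad\E\|\partial Z'\|=\|\partial Z\|.
\]
In particular, $Z'$ is a cycle if $Z$ is, and
\begin{equation}\label{eq:rounding}
\E h(z_i')\leq g(k)\,z_i,\qquad\E|z_i'-z_i|\leq2\min\{z_i,k\}.
\end{equation}
\end{theorem}

\begin{proof}
By scaling the weights, assume $k=1$.
Regard the $e_i$ as the edges of an abstract directed multigraph whose vertices are their endpoints.
Add one more vertex, and join each old vertex $v$ to it by an edge whose weight is the coefficient of $\partial Z$ at $v$.
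The extended weight vector $z$ is a circulation: inflow equals outflow at each vertex.

The circulations $y$ with $\lfloor z\rfloor\leq y\leq\lceil z\rceil$ on every edge form a compact convex polytope containing $z$.
Suppose that such a $y$ has non-integer entries.
No vertex meets exactly one of the corresponding edges, so these edges contain an undirected cycle.
A small flow can be added along this cycle in either direction, so $y$ is not an extreme point.
Therefore $z$ is a convex combination of integer points of the polytope, that is, $z=\E z'$ for a random integer point $z'$.

No entry of $z'$ has sign opposite to that of $z$, so $\E|z'|=|z|$ on every edge.
Summing over the added edges gives $\E\|\partial Z'\|=\|\partial Z\|$.
Finally, \eqref{eq:rounding} follows from \eqref{eq:g} and $|z_i'-z_i|\leq\min\{z_i'+z_i,k\}$.
\end{proof}

The extra cost of rounding will come from the segments of low multiplicity.
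For $P=\sum_ip_ie_i$ write $P^{<s}=\sum_{p_i<s}p_ie_i$.
Call a finite nonempty set $\Lambda\subset(0,\infty)$ \emph{lacunary} if the values of $g$ at its points are positive and any two of them differ by a factor of at least $2$.

\begin{lemma}[Choice of a level]\label{lem:level}
If $P$ is a polyhedral $1$-chain and $\Lambda$ is lacunary, then some $s\in\Lambda$ satisfies
\[
g(s)\|P^{<s}\|\leq\frac{4\,\cost(P)}{\#\Lambda}.
\]
\end{lemma}

\begin{proof}
Fix $i$.
By \eqref{eq:g}, each of the numbers $g(s)p_i$ with $s\in\Lambda$ and $s>p_i$ is at most $2h(p_i)$.
By lacunarity their sum is at most $4h(p_i)$.
Multiplying by $|e_i|$ and summing over $i$ gives $\sum_{s\in\Lambda}g(s)\|P^{<s}\|\leq4\,\cost(P)$.
\end{proof}

To keep the coarse rounding local, we will apply it to cycles of small diameter.

\begin{lemma}[Cutting into small cycles]\label{lem:grid}
Let $P=Q+\partial S$ with polyhedral $1$-chains $P,Q$ and a polyhedral $2$-chain $S$, and let $r>0$.
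There are a grid of closed cubes $V$ of side $r$ and polyhedral $1$-chains $G_V$ in $V\cap\Omega$ such that each $Z_V=P\restr V+G_V$ is a cycle and
\[
\sum_VP\restr V=P,\qquad\sum_VZ_V=P-Q,\qquad\sum_V\|G_V\|\leq\|Q\|+\frac{2d}r\|S\|.
\]
\end{lemma}

\begin{proof}
Write $S=\sum_ja_j\sigma_j$ with triangles $\sigma_j$.
For $x\in[0,r]^d$ let $\mathcal G_x$ be the union of the hyperplanes $\{y\mid y_l=x_l+mr\}$, where $1\leq l\leq d$ and $m\in\Z$.
By Fubini's theorem in the plane of $\sigma_j$, the mean of $\hd^1(\sigma_j\cap\mathcal G_x)$ over $x$ is at most $d\,\hd^2(\sigma_j)/r$.
We can thus choose $x$ so that $\mathcal G_x$ contains no vertex of $P$, $Q$, or the $\sigma_j$, and
\[
\sum_ja_j\hd^1(\sigma_j\cap\mathcal G_x)\leq\frac dr\|S\|.
\]
The grid cuts each $\sigma_j$ into convex polygons, and each cut segment is a side of exactly two of them.
Hence $\partial(S\restr V)=(\partial S)\restr V+L_V$, where $L_V$ consists of cut segments and $\sum_V\|L_V\|\leq2d\|S\|/r$.
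Take $G_V=L_V-Q\restr V$, so that $Z_V=\partial(S\restr V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Choose polyhedral chains $P_n\flatto T$ and $B_n\flatto\partial T$ with $\cost(P_n)\to\M_h(T)$ and $\|B_n\|\to\M(\partial T)$.
Since $\F(\partial P_n-B_n)\to0$, there are polyhedral $1$-chains $R_n$ with $\|R_n\|+\|\partial P_n+\partial R_n-B_n\|\to0$.
Thus
\[
P_n+R_n\flatto T,\qquad\|\partial(P_n+R_n)\|\to\M(\partial T).
\]
If $g$ is bounded, then $\cost(R_n)\leq\|R_n\|\sup g\to0$, and $X_n=P_n+R_n$ has the required properties.
So let $g$ be unbounded.

\emph{Step 1: parameters.}
Let $A=\sup_n\cost(P_n)$.
For each $n$ choose a lacunary set $\Lambda_n$ of $n^2$ points on which $g\geq n^2$.
Keeping these sets fixed, pass to a subsequence of the pairs $(P_n,R_n)$ so that $\|R_n\|\max_{\Lambda_n}g\leq n^{-2}$.
Now fix $n\geq2$ and write $P_n=\sum_ip_ie_i$.
Lemma~\ref{lem:level} provides $s\in\Lambda_n$ with
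\[
g(s)\big(\|P_n^{<s}\|+\|R_n\|\big)\leq\frac{4A+1}{n^2}.
\]

\emph{Step 2: rounding.}
Apply Theorem~\ref{thm:rounding} with $k=s/n$ to
\[
Z_n=\big(1-\tfrac1n\big)(P_n+R_n),
\]
listing the segments of $P_n$ and of $R_n$ separately.
On a segment of $P_n$ with $p_i\geq s$, the rounded multiplicity is less than $(1-\frac1n)p_i+\frac sn\leq p_i$, so the cost does not increase.
On all other segments we use \eqref{eq:rounding} together with $g(k)\leq ng(s)$, which holds because $h(k)\leq h(s)$.
This gives
\[
\E\,\cost(Z_n')\leq\cost(P_n)+ng(s)\big(\|P_n^{<s}\|+\|R_n\|\big)\leq\cost(P_n)+\frac{4A+1}n.
\]
Moreover $\E\|\partial Z_n'\|\leq\|\partial(P_n+R_n)\|$, and by \eqref{eq:rounding} and \eqref{eq:g},
\[
\E\|Z_n'-Z_n\|\leq2\sum_i\min\{p_i,s\}|e_i|+2\|R_n\|\leq\frac{4A}{g(s)}+2\|R_n\|\leq\frac{4A+2}{n^2}.
\]

\emph{Step 3: choice of an outcome.}
By these three estimates, some outcome $X_n$ of $Z_n'$ satisfies
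\[
\cost(X_n)+\|\partial X_n\|+n\|X_n-Z_n\|\leq\cost(P_n)+\|\partial(P_n+R_n)\|+\frac{8A+3}n.
\]
The right-hand side tends to $\M_h(T)+\M(\partial T)$.
In particular $\|X_n-Z_n\|\to0$, and since $Z_n\flatto T$ we get $X_n\flatto T$.
By the definition of the relaxations, $\liminf_n\cost(X_n)\geq\M_h(T)$ and $\liminf_n\|\partial X_n\|\geq\M(\partial T)$.
Together with the upper bound on their sum, this yields both limits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
If $\inf g>0$, then $\|P_n\|\leq\cost(P_n)/\inf g$ is bounded, and $X_n=P_n$ works by \eqref{eq:flatToWeak}.
So let $\inf g=0$.
Note that $g>0$ everywhere, since a positive zero of $h$ would force $h\equiv0$.

\emph{Step 1: parameters.}
As $\M(T)<\infty$, there are polyhedral chains $Q_n\flatto T$ with $\|Q_n\|$ bounded.
Since $\F(P_n-Q_n)\to0$, after changing $Q_n$ by chains whose masses tend to zero we may assume
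\[
P_n=Q_n+\partial S_n,\qquad S_n\text{ polyhedral},\qquad\|S_n\|\to0.
\]
By \eqref{eq:flatToWeak} we have $Q_n\weakstarto\iota_1(T)$.
Let $A$ be an upper bound for all the numbers $\cost(P_n)$ and $\|Q_n\|+2d$, and put $\eta=\varepsilon/(5A+1)$.
Choose a lacunary set $\Lambda$, independent of $n$, with $\#\Lambda\geq1/\eta$ and $g\leq\eta$ on $\Lambda$.

Now fix $n$ and write $P_n=\sum_ip_ie_i$.
Lemma~\ref{lem:level} provides $s\in\Lambda$ with $g(s)\|P_n^{<s}\|\leq4A\eta$.
Lemma~\ref{lem:grid}, with side length $r_n=\|S_n\|+\frac1n$, provides cycles $Z_V=P_n\restr V+G_V$ with $\sum_V\|G_V\|\leq A$.

\emph{Step 2: rounding.}
Apply Theorem~\ref{thm:rounding} with $k=s$ to each $Z_V$, listing the segments of $P_n\restr V$ and of $G_V$ separately.
Each $Z_V'$ is a cycle in $V\cap\Omega$, so the random chain
\[
X=P_n-\sum_VZ_V'=Q_n+\sum_V(Z_V-Z_V')
\]
has boundary $\partial P_n$.
We estimate its cost from the first expression, denoting rounded multiplicities by primes.
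\begin{itemize}
\item
A segment of $P_n\restr V$ with multiplicity $p\geq s$ enters $X$ with multiplicity $p-p'$.
Since $|p-p'|<s\leq p$, we have $h(|p-p'|)\leq h(p)$.
\item
For a segment of $P_n\restr V$ with multiplicity $p<s$, we have $\E h(|p-p'|)\leq h(p)+\E h(p')\leq h(p)+g(s)p$.
\item
A segment of $G_V$ with multiplicity $q$ enters $X$ with multiplicity $-q'$, and $\E h(q')\leq g(s)q$.
\end{itemize}
Summing over all segments, we find
\[
\E\,\cost(X)\leq\cost(P_n)+g(s)\Big(\|P_n^{<s}\|+\sum_V\|G_V\|\Big)\leq\cost(P_n)+5A\eta.
\]
For $W=\sum_V\|Z_V-Z_V'\|$, the inequalities \eqref{eq:rounding} and \eqref{eq:g} give
\[
\E W\leq2\sum_i\min\{p_i,s\}|e_i|+2\sum_V\|G_V\|\leq\frac{4A}{\min_\Lambda g}+2A=:C,
\]
where $C$ does not depend on $n$.

\emph{Step 3: choice of an outcome.}
By these two estimates, some outcome $(X_n,W_n)$ of $(X,W)$ satisfies
\[
\cost(X_n)+\frac\eta CW_n\leq\cost(P_n)+(5A+1)\eta=\cost(P_n)+\varepsilon.
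\]
This is the required bound on the cost, and it also shows that $W_n$ is bounded.
It remains to identify the limit of $X_n$.
Let $\varphi$ be a continuous vector field on $\Omega$ with modulus of continuity $\omega$.
A cycle vanishes on constant fields, because they are gradients.
When pairing $\varphi$ with $Z_V-Z_V'$, we may therefore subtract from $\varphi$ its value at a point of $V\cap\Omega$.
Consequently
\[
|\langle X_n-Q_n,\varphi\rangle|\leq\omega(\sqrt d\,r_n)\,W_n\to0,
\]
and $X_n\weakstarto\iota_1(T)$ follows from $Q_n\weakstarto\iota_1(T)$.
\end{proof}

\section{Equality of the two relaxations}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to show $\J_h(\iota_1(T))\leq\M_h(T)$, and may assume $\M_h(T)<\infty$.
Suppose first that $h\not\equiv0$, and let $\varepsilon>0$.
Applying Lemma~\ref{lem:mass} to the sequence provided by Lemma~\ref{lem:boundary}, we obtain polyhedral chains $X_n$ with
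\[
X_n\weakstarto\iota_1(T),\qquad\|\partial X_n\|\to\M(\partial T),\qquad\limsup_{n\to\infty}\cost(X_n)\leq\M_h(T)+\varepsilon.
\]
The boundaries $\partial X_n$ converge to $\partial\iota_1(T)$ as distributions and are bounded as measures, so they converge weakly-$\ast$.
Thus $X_n\fluxto\iota_1(T)$ and $\J_h(\iota_1(T))\leq\M_h(T)+\varepsilon$.
Since $\varepsilon$ was arbitrary, the inequality follows.

If $h\equiv0$, we only need some polyhedral sequence with $X_n\fluxto\iota_1(T)$.
The case just treated supplies one when applied to the cost $m\mapsto m$, because $\M(T)<\infty$.
\end{proof}

\section{Consequences and scope}

The constructions use only segments and triangles that already belong to the given polyhedral chains, or pieces of them.
They need no regularity of $\Omega$, and they never use the lower semi-continuity of $h$.
We have therefore also proved the following statement.

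\begin{corollary}[Arbitrary compact sets and costs]
Let $\Omega\subset\R^d$ be compact, and let $h:[0,\infty)\to[0,\infty)$ be nondecreasing and subadditive with $h(0)=0$.
Then $\J_h(\iota_1(T))\leq\M_h(T)$ for all $T\in\normal$.
\end{corollary}

In contrast, the easy inequality does depend on the identification of chains with fluxes.

\begin{remark}[Role of the domain]\label{rem:domain}
Let $\Omega=D\times[0,1]\subset\R^3$, with coordinates $(x,y,z)$, where
\[
D=\{(x,y)\mid|x|\leq1,\ x^2\leq y\leq2x^2\}\cup\big([-1,1]\times[1,2]\big).
\]
This is the closure of a bounded connected open set.
No nondegenerate segment in $D$ contains the origin.
Hence $f=\mathrm{sign}(x)\max\{1-y,0\}$ is $1$-Lipschitz on every simplex in $\Omega$, and Stokes' theorem gives $|\int_Pf\,\mathrm dz|\leq\F(P)$ for polyhedral $1$-chains $P$.

Let $T_n$ be the upward unit segment over $(\frac1n,\frac1{n^2})$ minus the one over $(-\frac1n,\frac1{n^2})$.
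For $n\geq3$ the chords between consecutive base points on either side lie in $D$, and their lengths are summable.
So $T_n$ converges flatly to some $T\in\normal$, and clearly $\iota_1(T)=0$.
On the other hand $\int_{T_n}f\,\mathrm dz\to2$, so $\M(T)\geq\F(T)\geq2$.
For $h(m)=m$ we get $\J_h(\iota_1(T))=0<\M_h(T)$.
Thus \eqref{eq:weakToFlat} is a genuine condition on $\Omega$, implicit in any statement of Theorem~\ref{thm:main} with these definitions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BrWi18}
A.~Brancolini and B.~Wirth.
General transport problems with branched minimizers as functionals of 1-currents with prescribed boundary.
\emph{Calc. Var. Partial Differential Equations} 57, 2018. arXiv:1705.00162.

\bibitem{ChFeMe21}
A.~Chambolle, L.~Ferrari, and B.~Merlet.
Strong approximation in $h$-mass of rectifiable currents under homological constraint.
\emph{Adv. Calc. Var.} 14, 2021. arXiv:1806.05046.

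\bibitem{CDMS17}
M.~Colombo, A.~De~Rosa, A.~Marchese, and S.~Stuvard.
On the lower semicontinuous envelope of functionals defined on polyhedral chains.
\emph{Nonlinear Anal.} 163:201--215, 2017.

\bibitem{Fe69}
H.~Federer.
\emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Fl66}
W.~H. Fleming.
Flat chains over a finite coefficient group.
\emph{Trans. Amer. Math. Soc.} 121:160--186, 1966.

\bibitem{KaPa15}
D.~Kang and J.~Payor.
Flow rounding.
arXiv:1507.08139, 2015.

\bibitem{MaWi19}
A.~Marchese and B.~Wirth.
Approximation of rectifiable $1$-currents and weak-$\ast$ relaxation of the $h$-mass.
\emph{J. Math. Anal. Appl.} 479, 2019. Numbering follows arXiv:1810.08400.

\bibitem{RaTh87}
P.~Raghavan and C.~D. Thompson.
Randomized rounding: a technique for provably good algorithms and algorithmic proofs.
\emph{Combinatorica} 7:365--374, 1987.

\bibitem{Sm93}
S.~K. Smirnov.
Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows.
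\emph{Algebra i Analiz} 5(4):206--238, 1993.

\bibitem{Wh99b}
B.~White.
The deformation theorem for flat chains.
\emph{Acta Math.} 183:255--271, 1999.

\bibitem{Wh99}
B.~White.
Rectifiability of flat chains.
\emph{Ann. of Math. (2)} 150:165--184, 1999.

\bibitem{Xi03}
Q.~Xia.
Optimal paths related to transport problems.
\emph{Commun. Contemp. Math.} 5:251--279, 2003.

\end{thebibliography}

\end{document}
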